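\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{wthm}{Wehrung's Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\seqm}[2]{\langle #1\mid #2\rangle}
\newcommand{\ec}[2]{\prod\nolimits^{\mathrm{ec}}(#1\mid #2)}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Coordinatizability and compactness]
{A short proof that coordinatizability is not first-order}
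\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{coordinatizable} lattices are, up to isomorphism, the
lattices of principal right ideals of von~Neumann regular rings.
F.~Wehrung showed that they do not form a first-order class: some
countable, $2$-distributive, non-coordinatizable lattice with a
spanning~$M_3$ has a countable coordinatizable elementary extension.
We give a short proof of this theorem, in which transpositions of
atoms and the Compactness Theorem replace the model theory of Boolean
products. We also recover his results on directed unions and on
$\cL_{\infty,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

To \emph{coordinatize} a lattice is to represent it as the
lattice~$\bL(R)$ of principal right ideals of a regular ring~$R$, much
as one represents a projective space over a division ring.
J.~von~Neumann~\cite{Neum60} did this for all complemented modular
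lattices whose unit is the join of a finite independent family of four
or more pairwise perspective elements. B.~J\'onsson~\cite{Jons60}
weakened the hypothesis, and raised the problem of describing all
coordinatizable lattices by axioms. For first-order axioms, the problem
was settled by F.~Wehrung \cite[Theorem~8.7]{Wehr06}.

\begin{wthm}
There exist countable $2$-distributive lattices $K$ and $L$, each with
a spanning~$M_3$, such that $L$ is an elementary extension of $K$ and
$L$ is coordinatizable, while $K$ is not.
\end{wthm}

The proof in \cite{Wehr06} constructs both lattices and represents
them as strong Boolean products over two different spaces. To compare
them, it uses an extension to Boolean products of the theorem of
S.~Feferman and R.\,L. Vaught~\cite{FeVa59}, together with A.~Tarski's
elementary classification of Boolean algebras. Its algebraic part
relies on the correspondences between ideals, quotients, and centers
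of~$R$ and of~$\bL(R)$. The later papers \cite{Wehr10,Wehr19} deal with
lattices without unit, and refer to \cite{Wehr06} for the bounded case.
We know of no other proof of the theorem.

The proof given here uses none of these tools. Its point is that
\emph{$L$ need not be constructed}. We approximate $K$ from within, by
coordinatizable sublattices~$K_n$ which no formula in $n$ variables can
tell apart from~$K$. As $K_n$ and $K$ consist of sequences over the
same index set, with the same behavior at infinity, comparing them
takes only one transposition of atoms in each coordinate
(Lemma~\ref{L:Swap}). Compactness, applied in the language of rings,
then supplies~$L$. We obtain the full statement of the theorem, though
not the explicit description of~$L$ given in \cite{Wehr06}.

Several ingredients are borrowed. Our lattice $K$ is Wehrung's, with a
larger index set, and the obstruction to its coordinatization, a clash
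of characteristics, is also his. Lemma~\ref{L:Swap} is a
finite-variable instance of the automorphism test for elementary
extensions that goes back to A.~Tarski and R.\,L.
Vaught~\cite{TaVa57}. Wehrung applies that test, with coordinatewise
permutations of atoms, to another pair of lattices, in order to treat
the infinitary language $\cL_{\infty,\infty}$
\cite[Theorem~9.4]{Wehr06}. We shorten the proof of that result too, in
Section~\ref{S:Unctble}, which is not needed for the main theorem.

A family $x=\seqm{x(i)}{i\in I}$, indexed by a nonempty chain~$I$, is
\emph{eventually constant}, if there is $j\in I$ such that $x(i)=x(j)$
for all $i\geq j$; we then write $x(\infty)$ for $x(j)$. We denote by
$\ec{A_i}{i\in I}$ the set of eventually constant members of the
product of the $A_i$, with componentwise operations. The chain of all
prime powers is denoted by $P=\set{2,3,4,5,7,8,9,\dots}$.

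\section{Lattices, modules, and regular rings}\label{S:Basic}

The material in this section is standard.

For an ordinal $\alpha\geq3$, the lattice $M_\alpha$ consists of $0$,
$1$, and pairwise incomparable atoms $m_\xi$, for $\xi<\alpha$. So
$M_\alpha$ is a sublattice of $M_\beta$ whenever $\alpha\leq\beta$, and
every permutation of the atoms defines an automorphism. A
\emph{spanning $M_3$} in a bounded lattice is a copy of $M_3$
containing both bounds. A lattice is \emph{$2$-distributive}, if it
satisfies the identity
 \[
 x\vee(y_0\wedge y_1\wedge y_2)=
 \bigwedge_{i<j<3}\bigl(x\vee(y_i\wedge y_j)\bigr).
 \]
This holds in $M_\alpha$, where $y_0\wedge y_1\wedge y_2$ is always one
of the three elements $y_i\wedge y_j$. Hence it holds in every
sublattice of a power of~$M_\alpha$.

We write $\Sub E$ for the submodule lattice of a right module~$E$. If
$E=U\oplus V$, then a submodule is a complement of~$V$ if{f} the
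projection along~$V$ maps it isomorphically onto~$U$. Hence the rule
 \begin{equation}\label{Eq:Graph}
 f\mapsto\Gamma(f)=\setm{u+f(u)}{u\in U}
 \end{equation}
defines a bijection from $\Hom(U,V)$ onto the set of complements of
$V$ in $\Sub E$.

\begin{lemma}\label{L:Char}
Let $q$ be a power of a prime $p$, and let $E$ be a module with
$\Sub E\cong M_{q+1}$. Then $pE=0$.
\end{lemma}

\begin{proof}
Pick distinct atoms $U$, $V$, $W$ of $\Sub E$. Then $E=U\oplus V$ and
$U\cong E/W\cong V$. As $V$ has exactly $q$ complements, $\End U$ has
$q$ elements, by~\eqref{Eq:Graph}. As $U$ is simple, $\End U$ is a
division ring, and its characteristic divides~$q$. Thus $pU=0$, and so
$pE=0$.
\end{proof}

A ring $R$ is \emph{regular}, if the equation $rzr=r$ has a solution
$z\in R$ for each $r\in R$. We take all rings to be unital. This makes
no difference for bounded lattices. (If $R$ is regular and has a
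largest principal right ideal, write it as $eR$ with $e^2=e$. As
$r\in rR$ for each $r$, the element $e$ is a left unit. Then
$r-re\in(r-re)eR=0$, so $e$ is a unit.) We need only one fact about
regular rings, see \cite[Theorems~1.1 and~2.3]{Good91}: \emph{the
principal right ideals are exactly the direct summands of $R_R$, and
they form a sublattice $\bL(R)$ of $\Sub(R_R)$.} In particular,
$\bL(R)$ is complemented and modular.

\begin{lemma}\label{L:Coord}
Let $\seqm{\alpha_i}{i\in I}$ be an eventually constant family, each
$\alpha_i$ being a prime power or an infinite cardinal. Then
$\ec{M_{\alpha_i+1}}{i\in I}$ is coordinatizable.
\end{lemma}

\begin{proof}
Identify $M_{\alpha_i+1}$ with $\Sub V_i$, for a two-dimensional vector
space $V_i$ over a field with $\alpha_i$ elements, making the same
choices for all large~$i$. Consider the ring $R=\ec{\End V_i}{i\in I}$.
For $r$, $s\in R$, either of the equations $rzr=r$ and $r=sz$ is
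solvable in~$R$ as soon as it is solvable in each coordinate, since one
solution serves for all large~$i$. By linear algebra, it follows that
$R$ is regular, and that $rR\subseteq sR$ if{f}
$\im r(i)\subseteq\im s(i)$ for all~$i$. Hence
$rR\mapsto\seqm{\im r(i)}{i\in I}$ is an order-embedding from $\bL(R)$
into $\ec{\Sub V_i}{i\in I}$. It is surjective: given the subspaces,
choose a projection onto each of them, the same for all large~$i$.
\end{proof}

\section{A coordinatizable elementary extension}\label{S:Main}

We shall work with the lattices
 \[
 K=\ec{M_{q+1}}{q\in P}\quad\text{and}\quad
 K_n=\ec{M_{\min(q,n)+1}}{q\in P},\quad\text{for }n\in P.
 \]
The lattice $K$ is countable and $2$-distributive, and its constant
sequences form a spanning~$M_3$. The sublattice $K_n$ consists of the
members of $K$ with all values in $M_{n+1}$, so $K$ is the increasing
union of the~$K_n$. By Lemma~\ref{L:Coord}, each $K_n$ is
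coordinatizable.

\begin{proposition}\label{P:NonCoord}
No regular ring coordinatizes $K$.
\end{proposition}

\begin{proof}
Suppose that $R$ is regular and that $\eps\colon K\to\bL(R)$ is an
isomorphism. Let $t\in K$ be such that $\eps(t)=2R$. By regularity,
there is $s\in R$ with $4s=2$.

Fix $q\in P$, let $u\in K$ have value $1$ at $q$ and $0$ elsewhere, and
put $E=\eps(u)$. The principal right ideals contained in $E$ form a
copy of the finite lattice $M_{q+1}$. Every submodule of $E$ is a sum
of some of them, thus it is principal. So $\Sub E\cong M_{q+1}$, and
Lemma~\ref{L:Char} applies.

If $q$ is odd, then $E$ is annihilated by an odd prime, so
$E=2E\subseteq2R$. Hence $u\leq t$, that is, $t(q)=1$.

If $q$ is even, then $2E=0$, so every element $x=2y$ of $E\cap2R$
satisfies $x=4sy=s(2x)=0$. Hence $u\wedge t=0$, that is, $t(q)=0$.

Both cases occur infinitely often, so $t$ is not eventually constant, a
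contradiction.
\end{proof}

Formulas about lattices will be written in the language $\set{\leq}$.
This does not affect elementarity, as the order and the lattice
operations are definable from each other, uniformly in all lattices.

\begin{lemma}\label{L:Swap}
Let $n\in P$, and let $\varphi$ be a first-order formula in which at
most~$n$ variables occur, free or bound. Then
 \[
 K_n\models\varphi(\vec a)\quad\Longleftrightarrow\quad
 K\models\varphi(\vec a),
 \]
for every assignment $\vec a$ of elements of $K_n$ to the free
variables of~$\varphi$.
\end{lemma}

\begin{proof}
We argue by induction on $\varphi$. Atomic formulas and connectives are
immediate, and so is the direction from left to right in case $\varphi$
is $\exists\vy\,\psi$. For the converse, suppose that
$K\models\psi(a_1,\dots,a_k,b)$, where $k\leq n$, all $a_j$ are
in~$K_n$, and $b\in K$.

For each $q\in P$, define an automorphism $\sigma_q$ of $M_\omega$ as
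follows. If $b(q)\in M_{n+1}$, then $\sigma_q$ is the identity.
Otherwise $q>n$ and $b(q)$ is an atom, and $\sigma_q$ transposes $b(q)$
with the first of the $n+1$ atoms of $M_{n+1}$ which is not among
$a_1(q)$, \dots, $a_k(q)$. In both cases, $\sigma_q$ preserves
$M_{q+1}$, fixes each $a_j(q)$, and sends $b(q)$ into $M_{n+1}$.

As $\sigma_q$ depends only on $a_1(q)$, \dots, $a_k(q)$, $b(q)$, it is
the same for all large~$q$. Hence
$\sigma(x)=\seqm{\sigma_q(x(q))}{q\in P}$ defines an order-preserving
map from $K$ to~$K$. It is its own inverse, so it is an automorphism.
It fixes each $a_j$, thus $K\models\psi(\vec a,\sigma(b))$. Since
$\sigma(b)\in K_n$, the induction hypothesis yields
$K_n\models\psi(\vec a,\sigma(b))$.
\end{proof}

\begin{proposition}\label{P:Ext}
There is an elementary embedding from $K$ into $\bL(R)$, for some
countable regular ring~$R$.
\end{proposition}

\begin{proof}
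Translate each lattice formula $\varphi$ into a ring formula
$\varphi^*$, by rewriting every equality as two inequalities and then
replacing every $\vx\leq\vy$ by $\exists\vz\,(\vx=\vy\vz)$, with $\vz$
a new variable. For elements $r_1$, \dots, $r_k$ of any regular
ring~$R$, we get
 \begin{equation}\label{Eq:Transl}
 R\models\varphi^*(r_1,\dots,r_k)\quad\Longleftrightarrow\quad
 \bL(R)\models\varphi(r_1R,\dots,r_kR).
 \end{equation}
Add to the language of rings a constant $c_a$ for each $a\in K$. Let
$T$ consist of the axioms of regular rings, together with all sentences
$\varphi^*(c_{a_1},\dots,c_{a_k})$ such that
$K\models\varphi(a_1,\dots,a_k)$.

A finite subset $T_0$ of $T$ involves finitely many formulas $\varphi$
and finitely many elements $a\in K$. Take $n\in P$ so large that these
formulas have at most $n$ variables and these elements lie in~$K_n$.
By Lemma~\ref{L:Coord}, there are a regular ring $S$ and an isomorphism
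$\eps\colon K_n\to\bL(S)$. Interpret $c_a$ as a generator of $\eps(a)$,
for each $a\in K_n$. By Lemma~\ref{L:Swap} and~\eqref{Eq:Transl}, this
makes $S$ a model of~$T_0$.

By the Compactness Theorem and the L\"owenheim--Skolem Theorem, the
countable theory $T$ has a countable model~$R$. By~\eqref{Eq:Transl},
the map $a\mapsto c_aR$ is an elementary embedding from $K$
into~$\bL(R)$.
\end{proof}

The lattice $L=\bL(R)$ is countable, and it inherits from $K$ the
first-order properties of being $2$-distributive and of having a
spanning~$M_3$. So Propositions~\ref{P:NonCoord} and~\ref{P:Ext} give
Wehrung's Theorem.

\begin{theorem}\label{T:Main}
The non-coordinatizable lattice $K$ has a coordinatizable elementary
extension~$L$, and both lattices are countable, $2$-distributive, and
have a spanning~$M_3$. Consequently, neither coordinatizability nor its
negation can be expressed by a set of first-order sentences.
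\end{theorem}

The same lattice answers J\'onsson's question on directed unions
\cite[Section~10]{Jons62}, for which a separate example is used in
\cite[Proposition~6.2]{Wehr06}.

\begin{corollary}\label{C:Union}
The non-coordinatizable lattice $K$ is the union of a countable chain
of finite coordinatizable $0,1$-sublattices. In particular, it is
complemented and modular.
\end{corollary}

\begin{proof}
For $n\in P$, the members of $K$ that are constant from $n$ on form a
copy of $\prod(M_{q+1}\mid q\in P,\ q\leq n)$. This lattice is
coordinatizable, by Lemma~\ref{L:Coord} applied to a finite chain~$I$.
\end{proof}

\section{An uncountable example and infinitary sentences}
\label{S:Unctble}

For an infinite cardinal $\kappa$, with successor cardinal $\kappa^+$,
consider the $2$-distributive lattices
 \[
 B_\kappa=\ec{M_{\kappa+1}}{i<\kappa^+}\quad\text{and}\quad
 A_\kappa=\setm{x\in B_\kappa}{x(\infty)\neq m_\kappa}.
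 \]
By Lemma~\ref{L:Coord}, $B_\kappa$ is coordinatizable. The
construction, and the idea that a single missing atom prevents
coordinatization, come from \cite[Section~9]{Wehr06}. The sequences
used there are constant outside a finite set. We allow any bounded set
of exceptions, so that the map $\sigma$ in the proof of
Theorem~\ref{T:Linf} sends $B_\kappa$ to itself also for
infinite~$\gamma$. In the next proof, a remark about cosets replaces
the analysis of embeddings between matrix rings.

\begin{proposition}\label{P:NonCoordA}
No regular ring coordinatizes $A_\kappa$.
\end{proposition}

\begin{proof}
Suppose that $R$ is regular and that $\eps\colon A_\kappa\to\bL(R)$ is
an isomorphism. Then $R_R=U\oplus V$, where $U$ and $V$ are the images
of the constant sequences $m_0$ and~$m_1$. Put $H=\Hom(U,V)$, let $G$
be the set of all atoms of $M_{\kappa+1}$ other than~$m_1$, and put
$X=G\setminus\set{m_\kappa}$. Every complement of $V$ in $\Sub(R_R)$ is
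principal. So, by~\eqref{Eq:Graph}, the rule $x_f=\eps^{-1}(\Gamma(f))$
defines a bijection from $H$ onto the set of members of~$A_\kappa$ with
all values in~$G$.

The set $C=\setm{f\in H}{x_f\text{ is constant}}$ has $\kappa$
elements. As $\kappa^+$ is a regular cardinal, there is $i<\kappa^+$
such that
 \begin{equation}\label{Eq:Closed}
 x_{f-g}(i)=x_{f-g}(\infty)\in X,\quad\text{for all }f,\,g\in C.
 \end{equation}
The map $\pi\colon f\mapsto x_f(i)$ sends $H$ onto $G$, and $C$
onto~$X$.

Let $w\in A_\kappa$ have value $1$ at $i$ and $m_1$ elsewhere, and put
$W=\eps(w)$. For $f\in H$, the sequence $x_f\wedge w$ has value
$\pi(f)$ at $i$ and $0$ elsewhere. As $V\subseteq W$, its image
$\Gamma(f)\cap W$ is the graph of the restriction of $f$ to $U\cap W$.
Hence $\pi(f)=\pi(g)$ if{f} $f-g$ vanishes on $U\cap W$. So $G$ has an
abelian group structure for which $\pi$ is a homomorphism, and
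by~\eqref{Eq:Closed}, $X$ is a subgroup. But then the infinite coset
$m_\kappa+X$ is contained in $G\setminus X=\set{m_\kappa}$, a
contradiction.
\end{proof}

\begin{theorem}\label{T:Linf}
Every $\cL_{\infty,\infty}$ sentence that holds in all $2$-distributive
coordinatizable lattices also holds in some $2$-distributive
non-coordinatizable lattice.
\end{theorem}

\begin{proof}
Choose an infinite cardinal $\kappa$ larger than the number of
variables of the sentence. By Proposition~\ref{P:NonCoordA}, it is
enough to show that $A_\kappa$ and $B_\kappa$ agree on all formulas in
fewer than $\kappa$ variables, under all assignments in~$A_\kappa$. The
induction of Lemma~\ref{L:Swap}, now with blocks of quantifiers,
reduces this to the following task. Given lists $\vec a$ in $A_\kappa$
and $\vec b$ in $B_\kappa$, both of length less than~$\kappa$, find an
automorphism $\sigma$ of $B_\kappa$ that fixes $\vec a$ and sends
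$\vec b$ into~$A_\kappa$.

Choose $\gamma<\kappa^+$ such that all entries of both lists are
constant from $\gamma$ on, and $\xi<\kappa$ such that none of them has
eventual value~$m_\xi$. Let $\sigma$ transpose $m_\xi$ and $m_\kappa$
in each coordinate $i\geq\gamma$, and leave the other coordinates
unchanged. Then $\sigma$ is as required.
\end{proof}

\end{document}
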